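# Pairing Symmetry of a Dipolar Bose-Fermi Mixture on a Square Optical Lattice: Exact Mean-Field Results and a $d_{xy}$ Superfluid

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the mean-field gap equation of a two-component Fermi gas immersed in a dipolar condensate on a square lattice, keeping all lattice harmonics. Earlier work retained one or two harmonics per symmetry channel and concluded that dipolar tuning cannot make $d_{xy}$- or $g$-wave pairing dominant. We prove that $g$-wave pairing never dominates, and that $d_{xy}$ pairing never dominates while the induced attraction peaks at zero momentum. A repulsive dipolar interaction can, however, move the peak to $(\pi,\pi)$. At weak coupling, with sufficient on-site repulsion, we determine the leading channel for every stable condensate whenever the chemical potential satisfies $|\mu|\ge 2t$, where $t$ is the fermion hopping. It is $p$-wave for a peak at zero and $d_{xy}$ for a peak at $(\pi,\pi)$. For the $p$-wave, the threshold $2t$ is optimal. In both cases we find all translation-invariant minimizers of the BCS free energy down to zero temperature.

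## I. Introduction

The phonons of a Bose-Einstein condensate induce an attraction between fermions immersed in it [1]. In an optical lattice this attraction extends over several sites, while the direct repulsion between fermions acts on one site only. Bose-Fermi mixtures therefore allow Cooper pairs of different symmetries to compete under adjustable conditions.

For nondipolar bosons on a square lattice, the competition among $s$-, $p$- and $d_{x^2-y^2}$-wave pairings has been studied in mean-field theory [2,3], following Micnas *et al.* [4], and with the functional renormalization group [5]. Dipolar condensates have been proposed as mediators in the continuum [6,7].

Scaramazza, Kain and Ling [8] combined the lattice with a dipolar condensate and included all five representations of the point group $D_4$. Keeping the simplest base functions of each, they reduced the linearized gap equation to one-dimensional integrals. Their numerical solutions gave $d_{x^2-y^2}$ pairing near half filling and $p$-wave pairing farther away. They concluded that no dipolar tuning makes the $d_{xy}$ or $g$ channel dominant, and they left the zero-temperature state open.

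Related mechanisms are known for electrons. Small-momentum attraction combined with local repulsion favors anisotropic pairing [9]. Charge fluctuations near $(\pi,\pi)$ can favor $d_{xy}$ pairing [10,11]. In particular, Monthoux and Lonzarich [12] studied an interaction similar to ours numerically and identified the role of next-nearest-neighbor attraction. The physical mechanism of our $d_{xy}$ phase is thus not new. We show that it operates in the model of Ref. [8], and we prove which channel wins, without truncation and for every interaction range.

Our main tool is that the Fermi surface of the square lattice can be drawn on a sphere, in such a way that the induced interaction depends only on the angle between two points. The channels can then be compared without solving any eigenvalue problem.

Section II recalls the model. Section III derives our three results: selection rules valid at any coupling, the leading channel at weak coupling, and the state below the critical temperature. Section IV excludes the commensurate density waves. Section V discusses the results in terms of the system parameters, and Sec. VI concludes. Three technical steps are given in the Appendix.

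## II. Model and Effective Fermi Hamiltonian

We start from the effective Hamiltonian derived in Ref. [8] for isotropic nearest-neighbor dipolar coupling,

$$
\hat H=\sum_{\mathbf k\sigma}\epsilon_{\mathbf k}\hat a^\dagger_{\mathbf k\sigma}\hat a_{\mathbf k\sigma}+\frac1{2N_L}\sum_{\mathbf q\sigma\sigma'}\big[U\delta_{\sigma,-\sigma'}-V(\mathbf q)\big]\hat\rho_{\mathbf q\sigma}\hat\rho_{-\mathbf q\sigma'} .\tag{1}
$$

Here $\epsilon_{\mathbf k}=-t\gamma_{\mathbf k}-\mu$, $\gamma_{\mathbf k}=2(\cos k_x+\cos k_y)$, $N_L$ is the number of sites, and $U$ is the on-site interaction. The induced attraction is

$$
V(\mathbf q)=\frac{U_0}{1+2\chi_{dd}+\xi^2(4-b\gamma_{\mathbf q})}=\frac{V_0}{1-\chi\gamma_{\mathbf q}/4},\tag{2}
$$

with

$$
b=1-\frac{G\chi_{dd}}{2\xi^2},\qquad V_0=\frac{U_0}{1+2\chi_{dd}+4\xi^2},\qquad \chi=\frac{4b\xi^2}{1+2\chi_{dd}+4\xi^2}.\tag{3}
$$

The constant $U_0>0$ measures the Bose-Fermi coupling, $\xi$ is the healing length, $\chi_{dd}$ is the dipolar strength, and $G$ is a geometric factor of the trap.

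The condensate is stable when the first denominator in Eq. (2) is positive for all $\mathbf q$, that is, when $V_0>0$ and $|\chi|<1$. We assume this throughout and exclude the purely on-site case $\chi=0$. The sign of $\chi$ is that of $b$. The attraction peaks at $\mathbf q=0$ for $\chi>0$ and at $\mathbf Q=(\pi,\pi)$ for $\chi<0$, with peak value $V_{\max}=V_0/(1-|\chi|)$.

As in Ref. [8], the interaction is static, and the Hartree and Fock potentials are absorbed into $\mu$. We write $\int_{\mathbf k}=\int d^2k/(2\pi)^2$ and set $k_B=1$.

## III. Superfluid States

### A. The gap equation without truncation

We label the channels $\Gamma=s,\,d,\,xy,\,g,\,p$. They are the representations $A_1$, $B_1$ ($d_{x^2-y^2}$), $B_2$ ($d_{xy}$), $A_2$ and $E$. Each channel contains all functions of that symmetry.

For a positive, integrable, $D_4$-invariant weight $S(\mathbf k)$, define

$$
\Lambda_\Gamma[S]=\sup_{\alpha\in\Gamma}\frac{\langle\alpha,(V-U)\alpha\rangle}{\langle\alpha,S^{-1}\alpha\rangle}.\tag{4}
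$$

The operator $V-U$ has kernel $V(\mathbf k-\mathbf k')-U$, so $U$ acts only in the $s$ channel. The linearized gap equation corresponds to $S_T=\tanh(\epsilon_{\mathbf k}/2T)/2\epsilon_{\mathbf k}$. The critical temperature $T_\Gamma$ solves $\Lambda_\Gamma[S_T]=1$, and we put $T_\Gamma=0$ if there is no solution. Wherever it is positive, $\Lambda_\Gamma[S_T]$ decreases strictly with $T$.

We will use the Perron-Frobenius-Jentzsch theorem in the following form. If a compact self-adjoint integral operator has an almost everywhere positive kernel, then its largest eigenvalue is simple and has a positive eigenfunction. No other eigenvalue has a nonnegative eigenfunction.

### B. Selection rules at any coupling

**Result 1.** *For every weight $S$ and every coupling strength,*

$$
\Lambda_g<\Lambda_{xy}\quad(\chi\neq0),\qquad\qquad \Lambda_{xy}\le\chi\,\Lambda_p\quad(\chi>0).\tag{5}
$$

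Hence the $g$-wave is never the first instability, and for $b>0$ neither is $d_{xy}$. Since $S$ is arbitrary, this holds at every filling, and also with a momentum-dependent Fock potential.

To prove it, introduce the unit vector $\mathbf Y=(\cos k_x,\cos k_y,\sin k_x,\sin k_y)/\sqrt2$. Then $V(\mathbf k-\mathbf k')=v(\mathbf Y\cdot\mathbf Y')$ with $v(\tau)=V_0/(1-\chi\tau)$. Write $\mathbf Y\cdot\mathbf Y'=c+A_x+A_y$, where $A_i=\frac12\sin k_i\sin k_i'$.

A function with definite parities in $k_x$ and $k_y$ is determined by its values on the quadrant $(0,\pi)^2$. In the odd-odd and odd-even sectors, the kernels on this quadrant are

$$
\tfrac14\sum_{\sigma,\sigma'=\pm}\sigma\sigma'\,v(c+\sigma A_x+\sigma'A_y)=A_xA_y\,\overline{v''},\qquad
\tfrac14\sum_{\sigma,\sigma'=\pm}\sigma\,v(c+\sigma A_x+\sigma'A_y)=A_x\,\overline{v'}.\tag{6}
$$

The first bar is the uniform average over $\sigma,\sigma'\in[-1,1]$. The second is the average over $\sigma\in[-1,1]$ and $\sigma'=\pm1$.

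Since $v''=2\chi^2V_0/(1-\chi\tau)^3$, the odd-odd kernel is positive for *either* sign of $\chi$. Its top eigenfunction is unique and positive, and therefore symmetric under $k_x\leftrightarrow k_y$. It belongs to the $xy$ channel, which proves $\Lambda_g<\Lambda_{xy}$.

For the second inequality we multiply the pair function by the components of $\mathbf Y$, a device in the spirit of Payne, Pólya and Weinberger [13]. We have $v-V_0=\chi(\mathbf Y\cdot\mathbf Y')v$, and $\int_{\mathbf k}\alpha=0$ for odd-odd $\alpha$. Therefore

$$
\langle\alpha,V\alpha\rangle=\chi\sum_{i=1}^4\langle Y_i\alpha,VY_i\alpha\rangle\le\chi\max(\Lambda_{xy},\Lambda_p)\,\langle\alpha,S^{-1}\alpha\rangle .
$$

Here we used that $Y_1\alpha$ and $Y_2\alpha$ are odd-odd, that $Y_3\alpha$ and $Y_4\alpha$ are $p$-wave, and that $\sum_i Y_i^2=1$. As $\chi<1$ and $\Lambda_{xy}>0$, the maximum must be $\Lambda_p$. This proves Eq. (5).

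### C. Weak coupling: the Fermi surface on a sphere

By weak coupling we mean $V_0\to0$ at fixed $\chi$, $\mu$ and $U/V_0$. Put

$$
m=\frac{|\mu|}{4t}\in(0,1),\qquad \kappa=\frac{1-m}{1+m}.
$$

The shift $\mathbf k\to\mathbf k+\mathbf Q$ reverses the sign of $\mu$ in the gap equation and preserves each channel, so we take $\mu<0$. We parametrize the Fermi surface by $\cos k_{x,y}=m\pm(1-m)w$ with $|w|\le1$, and define

$$
\mathbf n=(x,y,z)=\frac{\big(\sin k_x,\ \sin k_y,\ (\cos k_x-\cos k_y)/\sqrt2\big)}{\sqrt{2(1-m^2)}}.
$$

Substitution gives

$$
x^2=\tfrac12(1-w)(1+\kappa w),\qquad y^2=\tfrac12(1+w)(1-\kappa w),\qquad z=\sqrt\kappa\,w.\tag{7}
$$

Thus $|\mathbf n|=1$ and $x^2-y^2=-(1-\kappa)w$. The group $D_4$ is generated by the sign changes of $x$ and $y$ and by the exchange $(x,y,z)\to(y,x,-z)$.

On the Fermi surface, $\mathbf Y\cdot\mathbf Y'=m^2+(1-m^2)\,\mathbf n\cdot\mathbf n'$. Hence $V=V_1F(\mathbf n\cdot\mathbf n')$, where

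$$
F(\tau)=\frac1{1-r\tau},\qquad r=\frac{\chi(1-m^2)}{1-\chi m^2},\qquad V_1=\frac{V_0}{1-\chi m^2}.\tag{8}
$$

The same change of variables gives $\int_{\mathbf k}\delta(\epsilon_{\mathbf k})\,\phi=N\int\phi\,d\rho$, with

$$
d\rho=\frac{dw}{\pi\sqrt{(1-w^2)(1-\kappa^2w^2)}},\qquad N=\frac1{2\pi t(1+m)},\tag{9}
$$

where an average over the four quadrants is understood.

Let $e_\Gamma\ge0$ be the top of the spectrum, in channel $\Gamma$, of the kernel $F(\mathbf n\cdot\mathbf n')-u$ on $L^2(d\rho)$, where $u=U/V_1$. Appendix A adapts the weak-coupling analysis of Refs. [14,15] to the lattice. It shows that if $\int_{\mathbf k}|S-S_T|$ stays bounded as $T\to0$, then

$$
\Lambda_\Gamma[S]=NV_1\big[e_\Gamma L+O(\sqrt L)\big],\qquad L=\ln(t/T).\tag{10}
$$

In particular, $NV_1\ln(t/T_\Gamma)\to1/e_\Gamma$. We say that $\Gamma$ *leads* if $e_\Gamma$ strictly exceeds the other four values. All other critical temperatures are then exponentially smaller than $T_\Gamma$.

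**Result 2.** *Let $0<|\mu|<4t$ and $U\ge V_{\max}$.*

*(a) For $\chi>0$, the values $e_s$, $e_{xy}$ and $e_g$ are at most $r\max(e_d,e_p)$, with $r\le\chi<1$. Only $d$ or $p$ can lead.*

*(b) For $\chi>0$ and $|\mu|\ge2t$, the $p$-wave leads.*

*(c) For each $0<|\mu|<2t$, the $d_{x^2-y^2}$-wave leads when $\chi$ is close enough to 1. The threshold in (b) is therefore optimal.*

*(d) For $\chi<0$ and $|\mu|\ge2t$, the $d_{xy}$-wave leads.*

The assumption on $U$ says that the total interaction between opposite spins is nonnegative at every momentum transfer. It implies $u\ge1/(1-|r|)$. The condition $|\mu|\ge2t$ is equivalent to $\kappa\le1/3$.

Two general facts will be needed. First, the argument following Eq. (6) applies on the Fermi surface as well, so $e_g<e_{xy}$ for both signs of $\chi$.

Second, every power $(\mathbf n\cdot\mathbf n')^j$ is a positive semidefinite kernel. The top eigenvalue of a positive semidefinite kernel $H(\mathbf n\cdot\mathbf n')$ in a channel is at most its trace in that channel. This trace is the integral of the character-weighted average of $H(\mathbf n\cdot R\mathbf n)$ over the symmetry operations $R$.

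For the four sign changes, $\mathbf n\cdot R\mathbf n$ equals $1$, $1-2x^2$, $1-2y^2$ and $2z^2-1$. In the $p_x$ sector their characters are $+,-,+,-$, and the middle two terms cancel under $w\to-w$. Hence

$$
\operatorname{tr}_{p_x}H=\tfrac14\int\big[H(1)-H(2z^2-1)\big]\,d\rho .\tag{11}
$$

### D. Attraction peaked at zero momentum

Let $\chi>0$. The identity $F-1=r\tau F$ gives, for any function $f$,

$$
\langle f,(F-1)f\rangle=r\big[\langle xf,Fxf\rangle+\langle yf,Fyf\rangle+\langle zf,Fzf\rangle\big].\tag{12}
$$

If $f$ is $s$-wave, then $xf$ and $yf$ are $p$-wave and $zf$ is $d$-wave. Since $u\ge1$ and $|\mathbf n|=1$, we get $e_s\le r\max(e_d,e_p)$. If $f$ is in the $xy$ channel, the same reasoning gives $e_{xy}\le r\max(e_g,e_p)$. Together with $e_g<e_{xy}$, this yields $e_{xy}\le re_p$ and proves (a).

To compare $d$ with $p$, we work on the quadrant $x,y\ge0$. The even-even and odd-even kernels are

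$$
K_e(w,w')=\tfrac14\sum_{\sigma,\sigma'=\pm}F(zz'+\sigma xx'+\sigma'yy'),\qquad K_o(w,w')=\tfrac14\sum_{\sigma,\sigma'=\pm}\sigma F(zz'+\sigma xx'+\sigma'yy').
$$

The $p_x$ sector is governed by $K_o$. The $d$ channel consists of the functions odd in $w$. It is therefore governed by $K_d=K_e(w,w')-K_e(w,-w')$ on $w,w'\in(-1,0)$, where $x>y$ and $zz'>0$.

We claim that $K_d\ge0$ there. The four arguments of $F$ in $K_e(w,w')$ form two pairs centered at $zz'$, with half-widths $xx'\pm yy'$. Those in $K_e(w,-w')$ form two pairs centered at $-zz'$, with half-widths $|xy'\pm yx'|$. The former half-widths are the larger ones, because

$$
(xx'\pm yy')^2-(xy'\pm yx')^2=(x^2-y^2)(x'^2-y'^2)\ge0 .
$$

Since $F$ is increasing and convex, the claim follows. The top $d$-wave eigenfunction $\varphi$ may thus be taken nonnegative on $(-1,0)$.

We use $\varphi$, extended by zero to $w>0$, as a $p_x$ trial function. This gives

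$$
(e_d-e_p)\|\varphi\|^2\le\iint\varphi\varphi'\,B\,d\rho\,d\rho',\tag{13}
$$

where

$$
B=K_d-K_o=\tfrac12\sum_{\sigma}F(zz'-xx'+\sigma yy')-\tfrac14\sum_{\sigma,\sigma'}F(-zz'+\sigma xy'+\sigma'yx').\tag{14}
$$

By convexity, the second average is at least $\frac12\sum_\sigma F(-zz'+\sigma xy')$. Because $x\ge y$, this in turn is at least $\frac12\sum_\sigma F(-zz'+\sigma yy')$. Hence $B<0$ whenever $xx'>2zz'$.

By Eq. (7), $x^2-2z^2$ is a concave function of $w$. It equals $1/2$ at $w=0$ and $1-3\kappa$ at $w=-1$. For $\kappa\le1/3$ it is therefore positive on $(-1,0)$, so $B<0$ and $e_p>e_d$. With (a), this proves (b).

For $\kappa>1/3$, the kernel $B$ is positive near the points $w=w'=\pm1$. Appendix B shows that these points control the comparison as $\chi\to1$, which proves (c).

We also record an explicit condition for $d$-wave pairing. Let

$$
Z=\frac{\int z^2d\rho}{\int d\rho}=\frac1\kappa\Big[1-\frac{E(\kappa^2)}{K(\kappa^2)}\Big],
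$$

where $K$ and $E$ are the complete elliptic integrals with parameter $\kappa^2$. The trial function $z$ gives $e_d\ge r\int z^2d\rho$. Equation (11) gives $e_p\le\frac{r}{2(1-r)^2}\int(1-z^2)\,d\rho$. So $d$ leads whenever

$$
Z>\frac1{1+2(1-\chi)^2}.\tag{15}
$$

Since $Z\to1$ as $m\to0$, this covers a range of fillings next to half filling for every $\chi>0$. Both bounds are exact to first order in $r$. As $\chi\to0^+$, the crossing between $d$ and $p$ is therefore at $Z=1/3$.

### E. Attraction peaked at $(\pi,\pi)$

Let $\chi<0$ and $\kappa\le1/3$, and put $a=-r>0$. From Eq. (8), $a<(1-m^2)/(1+m^2)=2\kappa/(1+\kappa^2)$. Thus

$$
a\le2\kappa,\qquad a\le3/5 .
$$

Let $d\nu=dw/(\pi\sqrt{1-w^2})$. This is a probability measure with $\int w^2d\nu=1/2$ and $\int w^4d\nu=3/8$. We have $d\rho\le c_0\,d\nu$ with $c_0=3/\sqrt8<1.061$.

We split

$$
F=H-a\tau H,\qquad H(\tau)=\frac1{1-a^2\tau^2}.
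$$

The kernels $H$, $\tau H$ and $\tau(H-1)$ are positive semidefinite. We now bound $e_{xy}$ from below and its competitors from above.

*The $xy$ channel.* As in Eq. (6), the odd-odd kernel is

$$
2a^2\,xx'yy'\;\overline{(1+\beta+\delta)^{-3}},\qquad \beta=azz',\quad \delta=a(\sigma xx'+\sigma'yy'),
$$

averaged over $\sigma,\sigma'\in[-1,1]$. The variable $\delta$ is symmetrically distributed, and $|\beta|\le1/5$. All even terms of the Taylor series in $\delta$ are positive, so

$$
\overline{(1+\beta+\delta)^{-3}}\ge(1+\beta)^{-3}+6(1+\beta)^{-5}\,\overline{\delta^2}\ge1-3\beta+2.4\,\overline{\delta^2}.
$$

Here

$$
\overline{\delta^2}=\frac{a^2}{6}\big[(1-z^2)(1-z'^2)+(1-\kappa)^2ww'\big].
$$

Take the trial function $xy$. The terms odd in $w$ integrate to zero, and $(1-z^2)(1-z'^2)\ge4/9$. Also,

$$
\int x^2y^2d\rho\ge\tfrac14\int(1-w^2)(1-\kappa^2w^2)\,d\nu=\tfrac14\Big(\tfrac12-\tfrac{\kappa^2}8\Big)\ge\tfrac{35}{288}.
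$$

Since $2.4\cdot\frac16\cdot\frac49>\frac16$, we obtain

$$
e_{xy}\ge\frac{35}{144}\,a^2\Big(1+\frac{a^2}6\Big)>0.243\,a^2.\tag{16}
$$

*The $p$ channel.* Use $F\le H$ and Eq. (11). With $P=z^2(1-z^2)$,

$$
e_p\le\frac{c_0a^2}{1-a^2}\int\frac{P\,d\nu}{1-a^2+4a^2P}.
$$

The integrand is increasing and concave in $P$, and $\int P\,d\nu=\kappa/2-3\kappa^2/8\le1/8$. Jensen's inequality gives

$$
e_p\le\frac{c_0\,a^2}{8(1-a^2)(1-a^2/2)}.\tag{17}
$$

After division by $a^2$, the bound (17) is convex in $a^2$ and the bound (16) is linear in $a^2$. It suffices to compare them at the endpoints. At $a=0$ we have $0.133<0.243$, and at $a=3/5$ we have $0.253<0.257$. Hence $e_p<e_{xy}$.

*The $d$ channel.* We have $F\le H-a\tau$. In this channel the kernels $1$, $\tau$ and $\tau^2$ project to $0$, $\kappa ww'$ and $\frac12(1-\kappa)^2ww'$, respectively. Since $a\le2\kappa$, the projection of $1-a\tau+a^2\tau^2$ is negative semidefinite.

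The remainder $a^4\tau^4/(1-a^2\tau^2)$ is positive semidefinite, and pointwise it lies between $0$ and $a^4\tau^4/(1-a^2)$. In its trace, the four operations that exchange $x$ and $y$ have character $-1$ and can be dropped. Equation (7) gives $|1-2x^2|\le|w|$ and $|1-2y^2|\le|w|$. Therefore

$$
e_d\le\frac{c_0a^4}{8(1-a^2)}\int(2+2w^4)\,d\nu=\frac{11c_0a^4}{32(1-a^2)}<0.21\,a^2.\tag{18}
$$

*The $s$ channel.* The Legendre expansion of $\tau^{2j}$ has nonnegative coefficients and constant term $1/(2j+1)$. By the addition theorem, $\tau^{2j}-1/(2j+1)$ is a positive semidefinite kernel. Since $u\ge1/(1-a)\ge\sum_{j\ge0}a^{2j}/(2j+1)$,

$$
F-u\le\sum_{j\ge1}a^{2j}\Big[\tau^{2j}-\frac1{2j+1}\Big].
$$

To bound the trace, use $\tau^{2j}\le\tau^2$. The average of $(\mathbf n\cdot R\mathbf n)^2$ over $D_4$ is

$$
z^4+\tfrac12(1-z^2)^2=\tfrac13+\tfrac32\big(z^2-\tfrac13\big)^2 .
$$

The $d\nu$ integral of the last term is $I=\frac16-\frac\kappa2+\frac{9\kappa^2}{16}$. This decreases with $\kappa$ on our range, so $\kappa\ge a/2$ gives $I\le\frac16-\frac a4+\frac{9a^2}{64}$.

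We keep the term $\frac13-\frac15=\frac2{15}$ for $j=2$ and bound $\frac13-\frac1{2j+1}$ by $\frac13$ for $j\ge3$. The result is

$$
e_s\le\frac{c_0a^2}{1-a^2}\Big[\frac16-\frac a4+\frac{9a^2}{64}+\frac{2a^2}{15}+\frac{a^4}5\Big].
$$

The bracket plus $0.225a^2$ is convex in $a$. It equals $1/6$ at $a=0$ and is below $0.223$ at $a=3/5$. So the bracket is at most $0.225(1-a^2)$, and

$$
e_s<0.239\,a^2.\tag{19}
$$

Equations (16)–(19), together with $e_g<e_{xy}$, prove (d).

### F. The state below the critical temperature

The first instability need not determine the ground state, because other channels can condense at lower temperature. We therefore turn to the full free energy.

A translation-invariant BCS state has a $2\times2$ pair amplitude $\alpha_{\sigma\sigma'}(\mathbf k)=\langle\hat a_{-\mathbf k\sigma'}\hat a_{\mathbf k\sigma}\rangle$, which obeys $\alpha(-\mathbf k)=-\alpha(\mathbf k)^{T}$. Its free energy per site at fixed $\mu$ is

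$$
\mathcal F=\mathcal F_0-\tfrac12\langle\alpha,(V-U)\alpha\rangle.\tag{20}
$$

Here $\mathcal F_0$ is the kinetic energy minus $T$ times the entropy, and the inner product includes the spin trace. Arbitrary mixtures of singlet and triplet channels are allowed.

**Result 3.** *Let $2t\le|\mu|<4t$ and $U\ge V_{\max}$. At sufficiently weak coupling, the following holds for all $0\le T<T_c=\max_\Gamma T_\Gamma$.*

*For $\chi<0$, the minimizer of $\mathcal F$ is unique up to a phase. It is the singlet $\alpha=f\,i\sigma_y$, where $f$ is real, has pure $d_{xy}$ symmetry, and is positive on $(0,\pi)^2$.*

*For $\chi>0$, the minimizers are exactly the triplets $\alpha=f_xM_x+f_yM_y$. Here $f_x$ is a fixed real $p_x$ function, $f_y(k_x,k_y)=f_x(k_y,k_x)$, and $M_x,M_y$ are any symmetric unitary matrices with $M_xM_y^\dagger+M_yM_x^\dagger=0$. These states are fully gapped and include the chiral states $p_x\pm ip_y$.*

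Our strategy follows Deuchert *et al.* [16], who certify a minimizer through the positivity of the gap operator evaluated at that minimizer. Define

$$
h(s)=2T\ln\Big[2\cosh\frac{\sqrt{\epsilon_{\mathbf k}^2+s}}{2T}\Big],
$$

with $h(s)=\sqrt{\epsilon_{\mathbf k}^2+s}$ at $T=0$. This function is strictly concave in $s$.

Appendix C constructs a solution of the nonlinear gap equation

$$
\Delta=Vf,\qquad f=S\Delta,\qquad S=h'(|\Delta|^2).\tag{21}
$$

For $\chi<0$, the function $f$ is real with $d_{xy}$ symmetry. For $\chi>0$, it has the form $f=f_x+if_y$. The function $f$, or $f_x$, is positive on the first quadrant, and $S$ is $D_4$-invariant. Appendix C also shows that $S$ satisfies the hypothesis of Eq. (10) at a temperature $T'$ that tends to zero with $V_0$, uniformly in $T<T_c$.

By Eq. (6) and the Perron-Frobenius-Jentzsch theorem, $\Lambda[S]=1$ in the leading channel. By Eq. (10) and Result 2, $\Lambda_\Gamma[S]<1$ in the other four channels once $V_0$ is small. Thus $S^{-1}-V+U\ge0$, and its null space is spanned by $f$, or by $f_x$ and $f_y$.

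Now take any BCS state. The Gibbs variational principle for the quadratic Hamiltonian with gap matrix $D(\mathbf k)$ gives

$$
\mathcal F_0\ge\operatorname{Re}\langle D,\alpha\rangle+\int_{\mathbf k}\big[\epsilon_{\mathbf k}-\tfrac12\operatorname{tr}h(DD^\dagger)\big].
$$

Concavity gives $\operatorname{tr}h(DD^\dagger)\le2h(|\Delta|^2)+S\,(\operatorname{tr}DD^\dagger-2|\Delta|^2)$. Choosing $D=\alpha/S$, we find

$$
\mathcal F\ge\int_{\mathbf k}\big[\epsilon_{\mathbf k}-h(|\Delta|^2)+S|\Delta|^2\big]+\tfrac12\langle\alpha,(S^{-1}-V+U)\alpha\rangle .\tag{22}
$$

The first term is a constant and the second is nonnegative. The free energy equals the constant precisely when three conditions hold:

1. Every entry of $\alpha$ lies in the null space.
2. $\alpha\alpha^\dagger=|f|^2\mathbb 1$.
3. The state is the Gibbs state of $D$.

For $\chi<0$, the first two conditions and antisymmetry force $\alpha=e^{i\theta}f\,i\sigma_y$. For $\chi>0$, they force the stated conditions on $M_x$ and $M_y$, because $f_x^2$, $f_y^2$ and $f_xf_y$ are linearly independent. Conversely, for each such $\alpha$, the Gibbs state of $D=\alpha/S$ has pair amplitude $h'(DD^\dagger)D=\alpha$, so it attains the bound. The full gap of the triplets follows from Eq. (C1) below. This proves Result 3.

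## IV. CDW and SDW States

We consider the commensurate charge- and spin-density waves (CDW and SDW) of Ref. [8]. Their mean-field equations, for a density-wave gap $\delta$, can be written as

$$
1=U_{\rm eff}\int_{\mathbf k}\frac{n_F(-\mu-E_{\mathbf k})-n_F(-\mu+E_{\mathbf k})}{2E_{\mathbf k}},\qquad E_{\mathbf k}=\sqrt{t^2\gamma_{\mathbf k}^2+\delta^2}.\tag{23}
$$

Here $n_F$ is the Fermi function. The coupling is $U_{\rm eff}=U$ for the SDW and $U_{\rm eff}=2V(\mathbf Q)-U$ for the CDW. When $U\ge V_{\max}$, both are at most $U$.

The integrand never exceeds $1/|\mu|$. This is immediate for $E_{\mathbf k}\ge|\mu|/2$. For smaller $E_{\mathbf k}$, the mean value theorem bounds it by $e^{-|\mu|/2T}/T\le2/(e|\mu|)$.

Equation (23) therefore has no solution, at any temperature, when $V_{\max}\le U<|\mu|$. At weak coupling neither density wave competes with the superfluids found above, even when the attraction peaks at the nesting vector.

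## V. Results and Discussions

The table collects the weak-coupling results for $U\ge V_{\max}$. The boundary $|\mu|=2t$ corresponds to a filling factor $n_f$ with $|n_f-1|\approx0.63$.

| | $0<\vert\mu\vert<2t$ | $2t\le\vert\mu\vert<4t$ |
|---|---|---|
| $b>0$ | $d_{x^2-y^2}$ or $p$; $d_{x^2-y^2}$ under Eq. (15) or as $\chi\to1$ | $p$ |
| $b<0$ | not $g$; otherwise not determined here | $d_{xy}$ |

### A. The $d_{xy}$ region

By Eq. (3), $b<0$ means

$$
\chi_{dd}>2\xi^2/G .
$$

This requires a repulsive dipolar interaction and a short healing length. For $G<1$, all such condensates are stable, since $\chi>-G$. As an example, take the value $G=0.3754$ used in Ref. [8], with $\xi=0.3$ and $\chi_{dd}=1$. Then $\chi\approx-0.12$.

The critical temperatures in Ref. [8] were computed for $\chi_{dd}\le0$, where $b\ge1$. Result 1 shows that the absence of $d_{xy}$- and $g$-wave phases in those calculations is exact and does not come from the truncation. Result 2(d) shows that the general conclusion drawn from them fails for $d_{xy}$.

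The origin of the new phase can be seen by expanding Eq. (2) in $\chi$. For $\chi<0$, nearest neighbors repel while diagonal neighbors attract, as in Ref. [12]. This picture alone does not select the symmetry, because diagonal bonds also support $s$- and $p$-wave pairs. Equations (16)–(19) decide among them.

The $d_{xy}$ coupling is of second order in $\chi$. Its critical temperature in the weak-coupling regime is accordingly very small, and we do not claim that it is within experimental reach.

### B. The crossing between $d_{x^2-y^2}$ and $p$

With one harmonic in each of these channels, the weak-coupling crossing does not depend on the interaction [8]. It then occurs at $Z=1/3$, that is, at $|\mu|\approx0.92t$.

In the full gap equation this value is the short-range limit $\chi\to0^+$. By Result 2(b) and (c), the crossing tends to $|\mu|=2t$ as $\chi\to1$, and it never lies beyond that value. The limit $\chi\to1$ is reached at long healing length, or by tuning $\chi_{dd}$ toward the collapse threshold of the condensate. At fixed filling between the two limits, changing the range of the interaction therefore changes the parity of the Cooper pairs.

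## VI. Conclusion

We have compared all five pairing channels of the dipolar Bose-Fermi mixture without truncating the gap equation. The $g$-wave is excluded as the first instability at every coupling, and so is $d_{xy}$ when $b>0$. At weak coupling, for $|\mu|\ge2t$ and $U\ge V_{\max}$, the sign of $b$ alone selects the phase. It is a fully gapped $p$-wave superfluid for $b>0$ and a pure $d_{xy}$ superfluid for $b<0$, at all temperatures below $T_c$.

These statements concern the static mean-field theory used in Ref. [8]. Results 2 and 3 are asymptotic in the coupling, and we have not estimated how small $V_0$ must be. We have not treated retardation, incommensurate density waves, or other states that break translation invariance. The leading channel for $b<0$ and $|\mu|<2t$ remains open, as does the precise position of the $d$–$p$ crossing at intermediate $\chi$.

## Appendix

### A. Derivation of Eq. (10)

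Expand $V(\mathbf k-\mathbf k')-U=\sum_{\boldsymbol\ell}v_{\boldsymbol\ell}\,e^{i\boldsymbol\ell\cdot(\mathbf k-\mathbf k')}$ over lattice vectors $\boldsymbol\ell$. Since $V$ is analytic, $|v_{\boldsymbol\ell}|\le CV_0e^{-c|\boldsymbol\ell|}$. Define $J=\operatorname{diag}(\operatorname{sgn}v_{\boldsymbol\ell})$ and

$$
M_{\boldsymbol\ell\boldsymbol\ell'}=|v_{\boldsymbol\ell}v_{\boldsymbol\ell'}|^{1/2}\int_{\mathbf k}S\,e^{-i(\boldsymbol\ell-\boldsymbol\ell')\cdot\mathbf k}.
$$

The operator $S^{1/2}(V-U)S^{1/2}$ has the form $X^\dagger JX$ with $XX^\dagger=M$. By polar decomposition, it has the same nonzero spectrum as $M^{1/2}JM^{1/2}$, channel by channel.

For $0<m<1$ the Fermi velocity does not vanish. Integrating across the Fermi surface gives

$$
\int_{\mathbf k}S_T\,\phi=NL\int\phi\,d\rho+O(\|\phi\|_{C^1}).
$$

The same formula holds for $S$ when $\int_{\mathbf k}|S-S_T|$ is bounded. Hence $M=LM_0+O(V_0)$ in Hilbert-Schmidt norm, where $M_0$ is defined like $M$ but with the measure $N\,d\rho$.

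For positive operators, $\|A_1^{1/2}-A_2^{1/2}\|\le\|A_1-A_2\|^{1/2}$. Therefore

$$
M^{1/2}JM^{1/2}=L\,M_0^{1/2}JM_0^{1/2}+O(V_0\sqrt L).
$$

The operator $M_0^{1/2}JM_0^{1/2}$ has the same nonzero spectrum as $NV_1(F-u)$ on $L^2(d\rho)$. This proves Eq. (10).

### B. Optimality of the threshold $2t$

Fix $1/3<\kappa<1$ and let $\chi\to1$, so that $r\to1$. Let $f>0$ be the top eigenfunction of $K_o$, normalized by $\int f\,d\rho=1$.

*Step 1: $f\,d\rho$ concentrates at $w=\pm1$.* We have $F=[1-r+r|\mathbf n-\mathbf n'|^2/2]^{-1}$. This is a Lorentzian of shrinking width along the smooth, simple closed curve traced by $\mathbf n$. Arc length on this curve is proportional to arc length on the Fermi surface. So the density of $d\rho$ per unit length is proportional to the inverse Fermi velocity, that is, to $(1-\kappa w^2)^{-1/2}$.

It follows that, for a constant $C_1>0$ and uniformly in $w$,

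$$
\sqrt{1-r}\int K_e(w,w')\,d\rho'\to C_1(1-\kappa w^2)^{-1/2}.
$$

Continuous trial functions supported near $w=-1$, where $x\ne0$, likewise give $\liminf\sqrt{1-r}\,e_p\ge C_1(1-\kappa)^{-1/2}$. On the other hand, $e_p=\iint K_of\,d\rho\,d\rho'\le\iint K_ef\,d\rho\,d\rho'$.

These statements are compatible only if $f\,d\rho$ concentrates where $(1-\kappa w^2)^{-1/2}$ is largest, namely at $w=\pm1$. Along any sequence $r\to1$, we may pass to a subsequence on which one endpoint $w_0$ carries limiting mass at least $1/2$.

*Step 2: localization has a vanishing cost.* Let $0\le j(w)\le1$ be smooth, equal to 1 near $w_0$, and supported in a small neighborhood of $w_0$. The eigenvalue equation gives

$$
\langle jf,K_o\,jf\rangle=e_p\|jf\|^2-\tfrac12\iint ff'\,K_o\,(j-j')^2\,d\rho\,d\rho'.
$$

Since $0\le K_o\le2/[r\kappa(w-w')^2]$, the function $K_o(j-j')^2$ is bounded uniformly as $r\to1$. It vanishes near the corners $(1,1)$ and $(-1,-1)$. Near the other two corners it is uniformly small, because there $K_o=xx'\,\overline{F'}$ with $\overline{F'}$ bounded and $xx'\to0$. By Step 1, the last integral tends to zero.

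*Step 3: the $d$-wave gains.* Use $(jf)(w)-(jf)(-w)$ as a $d$-wave trial function. With $B$ as in Eq. (14),

$$
(e_d-e_p)\|jf\|^2\ge\iint (jf)(jf)'\,B\,d\rho\,d\rho'-o(1).
$$

The first average in $B$ is at least $F(zz'-xx'-yy')$. As $w,w'\to w_0$ and $r\to1$, the resulting lower bound on $B$ tends to

$$
\frac1{2-2\kappa}-\frac1{1+\kappa}=\frac{3\kappa-1}{2(1-\kappa^2)}>0 .
$$

If the support of $j$ is small enough, the integral is therefore bounded below by a positive constant. Hence $e_d>e_p$ for $r$ close to 1. With Result 2(a), this proves Result 2(c).

### C. Solution of Eq. (21)

*Existence.* For $0\le A\le1/2$, let $\Phi_{\mathbf k}(A)=\sup_{D\ge0}[2AD-h(D^2)]$. This function is convex and continuous in $A$. Minimize

$$
\int_{\mathbf k}\Phi_{\mathbf k}(|f|)-\langle f,Vf\rangle
$$

over $|f|\le1/2$, within the symmetry class described after Eq. (21). The admissible set is convex and weakly compact, the first term is convex, and $V$ is compact. A minimizer therefore exists.

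By Eq. (6), replacing $f$ (or $f_x$) by its modulus on the first quadrant does not raise the functional, so we take it nonnegative there. It is nonzero for $T<T_c$. Indeed, $\Phi_{\mathbf k}(A)-\Phi_{\mathbf k}(0)=A^2/S_T+o(A^2)$, and $\Lambda[S_T]>1$ in the leading channel.

Put $\Delta=Vf$. Varying $f$ along segments toward other admissible functions $\tilde f$ shows that $f$ minimizes the convex functional $\int_{\mathbf k}\Phi_{\mathbf k}(|\tilde f|)-2\operatorname{Re}\langle\Delta,\tilde f\rangle$. Its pointwise minimizer is $h'(|\Delta|^2)\Delta$, which is admissible. This gives Eq. (21).

*Shape of the gap.* The barred factors in Eq. (6) lie between two positive multiples of $V_0$, with multiples depending only on $\chi$. With $\Delta_0=\max|\Delta|\le V_{\max}/2$, it follows that

$$
c\,\Delta_0\,\omega(\mathbf k)\le|\Delta(\mathbf k)|\le\Delta_0 .\tag{C1}
$$

Here $\omega=|\sin k_x\sin k_y|$ for $\chi<0$, and $\omega=(\sin^2k_x+\sin^2k_y)^{1/2}$ for $\chi>0$. The latter does not vanish on the Fermi surface.

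*Comparison with a thermal weight.* Let $T'=\max(T,\Delta_0)$. It tends to zero with $V_0$, uniformly in $T<T_c$. We split the Brillouin zone into two regions.

Where $|\epsilon_{\mathbf k}|\ge T'$, both $S$ and $S_{T'}$ differ from $1/(2|\epsilon_{\mathbf k}|)$ by at most $CT'/\epsilon_{\mathbf k}^2$. The integral of this bound is uniformly finite.

Where $|\epsilon_{\mathbf k}|\le T'$, we have $S_{T'}\le1/(4T')$. The same bound holds for $S$ if $T'=T$. If instead $T'=\Delta_0$, Eq. (C1) gives

$$
S\le\frac1{2\sqrt{\epsilon_{\mathbf k}^2+|\Delta|^2}}\le\frac{C}{\sqrt{|\epsilon_{\mathbf k}|\,T'\omega}} .
$$

On energy contours near the Fermi surface, $\omega$ has at most simple zeros, so $\omega^{-1/2}$ is uniformly integrable along them. The integral over this region is then uniformly finite too.

Hence $\int_{\mathbf k}|S-S_{T'}|$ is bounded independently of $V_0$ and $T$, as required in Sec. III F.
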